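\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Plank covers of punctured convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

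\begin{abstract}
Andr\'as Bezdek asked for which convex bodies Bang's plank theorem survives the removal of a small hole. We settle the planar question for holes that shrink to a fixed interior point: the equilateral triangle is the only exception. We also prove a dimension-independent annulus theorem. There is an absolute constant $\eps_0>0$ such that, for every origin-symmetric convex body $K\subset\R^d$ with $d\ge2$, planks covering $K\setminus\eps_0K$ have total width at least the width of $K$. The case of the disk is a recent theorem of Bakaev and Yehudayoff. The main tool is a version of Bang's lemma in which the uncovered point is steered around the hole. The price of steering is quadratic in the angles between the planks, and we show that these same angles create enough room to pay it.
\end{abstract}

\maketitle

\section{Introduction}

A plank of width $w$ in $\R^d$ is the set of points within distance $w/2$ of a hyperplane. The width $w(K)$ of a convex body $K$ is the least width of a plank that contains it. Solving a problem of Tarski, Bang~\cite{bang} proved that planks covering $K$ have total width at least $w(K)$. The survey~\cite{verreault} describes the many uses of this theorem and of its proof.

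Andr\'as Bezdek~\cite{bezdek} asked when the same bound holds for planks that are allowed to miss a small hole inside $K$. He showed that it does for the square, and it is easy to see that it does not for the equilateral triangle. White and Wisewell~\cite{white} classified the polygons for which the bound holds wherever a small hole is placed. Ambrus, Huddell, Lai, Quirk and Williams~\cite{spiky} extended their counterexamples to bodies in dimensions two and three that have a spike in a direction of minimal width. See also~\cite{zhang}, and~\cite{cube,sharpcube} for recent work on cubes, where the optimal size of the hole is now known.

The best known case, that of the disk with a concentric hole, was solved by Bakaev and Yehudayoff~\cite{by}. They proved that a small central hole forces the planks to overlap in a large volume, and their overlap estimate holds for all symmetric bodies in all dimensions. To pass from volume to width, however, they use a measure that gives each plank a mass proportional to its width. This measure is a special feature of the disk, and Bezdek's question about widths remained open for general bodies, symmetric or not.

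We answer the question for every planar body and every fixed location of the hole.

\begin{definition}
An interior point $x$ of $K$ is \emph{negligible} if it has a neighborhood $V$ such that every finite family of planks covering $K\setminus V$ has total width at least $w(K)$.
\end{definition}

\begin{theorem}\label{thm:plane}
Let $K\subset\R^2$ be a convex body. If $K$ is an equilateral triangle, then no interior point of $K$ is negligible. Otherwise, every interior point of $K$ is negligible.
\end{theorem}

\begin{remark}
No regularity of the boundary is assumed. By compactness, a single hole size works throughout any compact subset of the interior. So, apart from the equilateral triangle, every planar counterexample to Bezdek's question must push the hole to the boundary as the hole shrinks.
\end{remark}

For symmetric bodies, the relative size of the hole depends neither on the body nor on the dimension. This is the counterpart for widths of the volume theorem in~\cite{by}.

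\begin{theorem}\label{thm:symmetric}
There is a constant $\eps_0>0$ with the following property. Let $d\ge2$ and let $K\subset\R^d$ be an origin-symmetric convex body. If a finite family of planks $\cP$ covers $K\setminus\eps_0K$, then
\[
 \sum_{P\in\cP}w(P)\ge w(K).
\]
\end{theorem}

\begin{remark}
The proof does not use overlap estimates, so it also gives a short new proof for the disk. The statement becomes false for every $\eps_0$ if the hole may be an arbitrary translate of $\eps_0K$; see Section~\ref{sec:examples}.
\end{remark}

Theorem~\ref{thm:plane} comes from a criterion that is valid in all dimensions (Theorem~\ref{thm:acute}). The criterion also gives the following result, which includes all bodies of constant width.

\begin{theorem}\label{thm:space}
Let $d\ge2$ and let $K\subset\R^d$ be a convex body. Suppose that $K$ has a $C^1$ boundary, or is strictly convex, or is centrally symmetric, or has only one direction of minimal width. Then every interior point of $K$ is negligible.
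\end{theorem}

Some questions remain. We do not know whether any body of dimension at least three has an interior point that is not negligible. We have not tried to optimize $\eps_0$; the square shows that $\eps_0\le1/2$. We also do not know whether Theorem~\ref{thm:symmetric} holds for relative widths, as in Ball's theorem~\cite{ball}.

Here is the main obstacle. Bang's lemma finds an uncovered point in every translate of a zonotope $Z$, the sum of the segments that cross the planks at a right angle. If $Z$ fits in $K$ with room to spare, then we can cover the hole by one more plank and reach a contradiction. This idea, combined with a linear change of coordinates, was used for cubes by Bakaev and Polyanskii~\cite{sharpcube}, and we use both devices. For a body such as the disk they do not suffice. When the planks are almost parallel, $Z$ is a needle that passes through the hole and whose tips almost touch the boundary. The spare room can then be arbitrarily small compared with the hole.

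\subsection{Proof sketch}

We bend the needle around the hole. Let $\sigma$ be the mean square of the angles between the normals of the planks and their average direction $v$. The proofs compare two quantities: a bend of amplitude $s$ costs $O(s\sigma)$, and the spare room is at least a constant multiple of $\sigma$. Hence $s$ can be a constant, no matter how small $\sigma$ is.

\subsection*{\em Bending and its cost (Section~\ref{sec:bend}).}
Pull the planks back by the map $q\mapsto q+\varphi(\ip qv)e$, where $\varphi$ is a small bump and $e$ is transverse to $v$. The planks become slightly curved, and we apply a variational form of Bang's lemma to them. There are two first-order errors. One comes from the curvature of the functions that define the planks. It disappears once these functions are chosen to be affine in the direction $v$. The other is the change in the widths. It is linear in $\varphi$, so it works in our favor for one of $\varphi$ and $-\varphi$.

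\subsection*{\em Stretching a symmetric body (Section~\ref{sec:stretch}).}
A symmetric body may be very long, and then so is the hole. We choose coordinates in which a detour around the hole has bounded length. A balancing condition on the direction of the detour ensures that the room of order $\sigma$ survives this change.

\subsection*{\em Merging the planks near the hole (Section~\ref{sec:merge}).}
In a general body, $Z$ may have no spare room at all, even if the planks are far from parallel. But most vertices of $Z$ are never produced by Bang's lemma. If the relevant normals can be oriented to make pairwise acute angles, then, in the limit, the possible outputs form a monotone chain. An output far from the hole therefore lies on the same side of all the relevant planks near the hole. We may replace their segments by a single one, their vector sum, which is shorter by a multiple of $\sigma$. (A related merging step appears in the work of Jiang and Polyanskii~\cite{jiang} on spherical zones.) In the plane, only the three normals of an equilateral triangle prevent an acute orientation.

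\subsection{AI methodology}
This paper, including its proofs, was produced by an AI system (Claude). The proofs have not been formalized.

\section{Bending has a second-order cost}\label{sec:bend}

In this section, we prove the bent version of Bang's lemma. We write $|\cdot|$ for the Euclidean norm and $B$ for its closed unit ball. From now on, planks are open:
\[
 P_i=\{x:|\ell_i(x)|<a_i\},\qquad \ell_i(x)=\ip{u_i}{x}-m_i,\qquad |u_i|=1 .
\]
Bodies are scaled so that $w(K)=2$. If closed planks of total width less than $2$ cover a nonempty set, then widening them by a common factor gives a cover by open planks with $\sum_ia_i=1$. It is such covers that we rule out.

\begin{definition}
For $a>0$, let $H_a(x)=\frac12\int_{-a}^a|x-z|\,dz$. The \emph{zonotope} of the family, and its \emph{potential} with center $t\in\R^d$, are
\[
 Z=\sum_i[-a_iu_i,a_iu_i],\qquad
 \Phi_t(q)=\sum_iH_{a_i}(\ell_i(q))-\tfrac12|q-t|^2 .
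\]
\end{definition}

The function $H_a$ is convex and $C^1$, and $H_a'(x)$ is the point of $[-a,a]$ nearest to $x$.

\begin{proposition}[bending]\label{prop:bend}
For every $R\ge0$ there are $s_0,C_0>0$, depending only on $R$, such that the following holds. Suppose that $\sum_ia_i\le1$ and $|t|\le R$. Let $v,e$ be unit vectors and let $L$ be a set of indices. Choose numbers $\alpha_i$ with
\[
 |u_i-v|+|\ip{u_i}{e}|\le\alpha_i\le3\quad(i\in L),\qquad \alpha_i=0\quad(i\notin L),
\]
and put $\sigma=\sum_ia_i\alpha_i^2$. Let $\varphi\in C^2(\R)$ satisfy $|\varphi|,|\varphi'|,|\varphi''|\le s\le s_0$. After possibly replacing $\varphi$ by $-\varphi$, there are signs $\omega_i$ and points $q$ and
\[
 p=q+\varphi(\ip qv)\,e
\]
with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\omega_i\ell_i(p)\ge a_i$ for $i\in L$, and $\omega_i\ell_i(q)\ge a_i$ for $i\notin L$.
\item There are numbers $\gamma_i$, with $|\gamma_i|\le2s\alpha_i$ and with $\gamma_i=0$ when $\alpha_i>1/2$, such that
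\[
 \sum_ia_i\gamma_i\ge0,\qquad
 \Big|q-t-\sum_i\omega_i(1-\gamma_i)a_iu_i\Big|\le C_0s\sigma .
\]
\item $q\in t+Z+C_0s\sigma B$.
\item $\Phi_t(q)\ge\max\Phi_t-C_0\sqrt\sigma$.
\end{enumerate}
\end{proposition}

\subsection{Curved planks}

The next lemma is Bang's maximization argument, written in terms of the point rather than the signs.

\begin{lemma}[Bang's lemma tolerates curvature]\label{lem:curved}
Let $\psi_i:\R^d\to\R$ be finitely many $C^2$ functions with bounded first and second derivatives, and let $a_i,\theta_i>0$. Suppose that for every $i$, everywhere,
\begin{equation}\label{eq:curved}
 \theta_i|\nabla\psi_i|^2\ge1+\kappa,\qquad\text{where}\quad
 \kappa=\sum_j\theta_ja_j\sup\norm{\nabla^2\psi_j}_{\mathrm{op}} .
\end{equation}
Then $\Psi(q)=\sum_i\theta_iH_{a_i}(\psi_i(q))-\frac12|q-t|^2$ has a maximizer $q$ such that, for some signs $\omega_i$,
\[
 \omega_i\psi_i(q)\ge a_i\ \text{ for all }i,\qquad
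 q=t+\sum_i\omega_i\theta_ia_i\nabla\psi_i(q).
\]
\end{lemma}

\begin{proof}
The sum in $\Psi$ is Lipschitz, so maximizers exist, and their distance from $t$ is at most its Lipschitz constant. It suffices to find a maximizer with $|\psi_i(q)|\ge a_i$ for all $i$, because the formula for $q$ is then the equation $\nabla\Psi(q)=0$.

First assume that \eqref{eq:curved} is strict. Let $q$ be a maximizer and suppose that $|\psi_i(q)|<a_i$. Take symmetric second differences at $q$ with a step of length $h\to0$ in the direction $\nabla\psi_i(q)$. By convexity and $|H_{a_j}'|\le a_j$, the second difference of $H_{a_j}\circ\psi_j$ is at least $-a_jh^2\sup\norm{\nabla^2\psi_j}_{\mathrm{op}}$. For $j=i$ there is an additional term $(|\nabla\psi_i(q)|^2+o(1))h^2$, since $H_{a_i}''=1$ near $\psi_i(q)$. So the second difference of $\Psi$ is at least
\[
 \big(\theta_i|\nabla\psi_i(q)|^2-\kappa-1+o(1)\big)h^2>0,
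\]
a contradiction. In general, multiplying all the $\theta_i$ by $1+\delta$ makes \eqref{eq:curved} strict. Take a limit point of the resulting maximizers as $\delta\downarrow0$.
\end{proof}

The case $\psi_i=\ell_i$ and $\theta_i=1$ is the usual lemma of Bang: some maximizer $q$ of $\Phi_t$ lies in none of the planks and equals $t+\sum_i\omega_ia_iu_i$, where $\omega_i$ is the sign of $\ell_i(q)$. We call such a $q$ a \emph{Bang point} with center $t$.

\subsection{Proof of Proposition~\ref{prop:bend}}

All constants in this proof depend only on $R$, and $s_0$ is chosen last. Write $y=\ip qv$ and $F(q)=q+\varphi(y)e$.

\medskip
\noindent\emph{Step 1: describe the bent planks.}
For each $i$ we define a function $\psi_i$ and a half-width
\[
 a_i'=a_i(1-\gamma_i+C_1s\alpha_i^2)
\]
so that, uniformly on $\R^d$,
\begin{equation}\label{eq:psi}
 \psi_i-\ell_i=O(s\alpha_i),\qquad
 \nabla\psi_i-u_i=O(s\alpha_i^2),\qquad
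 \nabla^2\psi_i=O(s\alpha_i^2),
\end{equation}
and so that for $i\in L$, $|q|\le R+2$ and either sign $\omega$,
\begin{equation}\label{eq:escape}
 \omega\psi_i(q)\ge a_i'\quad\Longrightarrow\quad\omega\ell_i(F(q))\ge a_i .
\end{equation}
For $i\notin L$, take $\psi_i=\ell_i$ and $\gamma_i=0$. If $\alpha_i>1/2$, take $\psi_i=\ell_i\circ F$ and $\gamma_i=0$.

Now let $i\in L$ have $\alpha_i\le1/2$, and drop the index. Put
\[
 c=\ip uv\ge\tfrac78,\qquad \beta=\frac{\ip ue}{c},\qquad
 \tau(q)=y-\frac{\ell(q)}c=\frac mc+\ip{v-u/c}{q}.
\]
Then $|\beta|\le2\alpha$ and $|\nabla\tau|\le2\alpha$, and
\[
 \ell(F(q))=c\big(y+\beta\varphi(y)-\tau(q)\big).
\]
Let $Y$ be the inverse of the increasing function $y\mapsto y+\beta\varphi(y)$. The function $Y(x)-x$ and its first two derivatives are $O(s\alpha)$, and
\begin{equation}\label{eq:Yprime}
 Y'(x)=\frac1{1+\beta\varphi'(Y(x))}=1-\beta\varphi'(x)+O(s^2\alpha^2).
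\end{equation}
The inequality $\ell(F(q))\ge a$ is equivalent to $y\ge Y(\tau(q)+a/c)$, and $\ell(F(q))\le-a$ is equivalent to $y\le Y(\tau(q)-a/c)$. Define
\[
 \overline Y(x)=\frac{Y(x+a/c)+Y(x-a/c)}2,\qquad
 \psi(q)=c\big(y-\overline Y(\tau(q))\big).
\]
Then $\psi-\ell=c\,(\tau-\overline Y\circ\tau)$, and \eqref{eq:psi} follows from the chain rule and $|\nabla\tau|\le2\alpha$.

Let $\gamma$ be the mean of $\beta\varphi'$ over the interval $[(m-a)/c,(m+a)/c]$, so that $|\gamma|\le2s\alpha$. For $|q|\le R+2$ we have $\tau(q)-m/c=O(\alpha)$. By \eqref{eq:Yprime} and $|\varphi''|\le s$,
\[
 \frac c2\Big(Y\big(\tau(q)+a/c\big)-Y\big(\tau(q)-a/c\big)\Big)=a\big(1-\gamma+O(s\alpha^2)\big).
\]
This is at most $a'$ for a suitable $C_1$, which proves \eqref{eq:escape}.

Each $\gamma_i$ is linear in $\varphi$. We fix the sign of $\varphi$ so that $\sum_ia_i\gamma_i\ge0$.

\medskip
\noindent\emph{Step 2: find the point.}
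Put $\theta_i=1+C_2s(\alpha_i^2+\sigma)$, and note that $\sigma\le9$. By \eqref{eq:psi}, the data $\psi_i,a_i',\theta_i$ satisfy \eqref{eq:curved} if $C_2$ is large and $s_0$ is then small. Lemma~\ref{lem:curved} gives a maximizer $q$ of the corresponding function $\Psi$, with $\omega_i\psi_i(q)\ge a_i'$ and
\[
 q=t+\sum_i\omega_i\theta_ia_i'\nabla\psi_i(q)
 =t+\sum_i\omega_i(1-\gamma_i)a_iu_i+O(s\sigma).
\]
This is (b). It implies $|q|\le R+2$ for small $s_0$, so (a) follows from \eqref{eq:escape}.

For every unit vector $\nu$,
\[
 \sum_i(1-\gamma_i)a_i|\ip{u_i}\nu|
 \le\sum_ia_i|\ip{u_i}\nu|-|\ip v\nu|\sum_ia_i\gamma_i+\sum_ia_i|\gamma_i|\alpha_i
 \le\sum_ia_i|\ip{u_i}\nu|+2s\sigma .
\]
The last sum is the support function of $Z$ at $\nu$. This proves (c).

Finally, $H_{a_i'}\circ\psi_i-H_{a_i'}\circ\ell_i=O(a_i\alpha_i)$, and the function $\theta_iH_{a_i'}-H_{a_i}$ has Lipschitz constant $O(a_i(\alpha_i+\sigma))$. Since $\sum_ia_i\alpha_i\le\sqrt\sigma$, the oscillation of $\Psi-\Phi_t$ on $(R+2)B$ is $O(\sqrt\sigma)$. This ball contains $q$ and the maximizers of $\Phi_t$, so (d) follows.
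\qed

\section{Stretching pays for the bend in symmetric bodies}\label{sec:stretch}

In this section, we prove Theorem~\ref{thm:symmetric}. Let $K$ be origin-symmetric with $w(K)=2$, and let $\norm\cdot$ be the norm with unit ball $K$. Then $B\subset K$, so $\norm x\le|x|$. Assume towards a contradiction that open planks with $\sum_ia_i=1$ cover $K\setminus\eps K$, where $\eps$ is a sufficiently small absolute constant. All implied constants in this section are absolute.

\subsection{The stretched zonotope}

For $g\in K$, let $T$ be the positive square root of $I+g\otimes g$, and put $b_i=\ip{u_i}g$. The plank $T^{-1}P_i$ has unit normal and half-width
\[
 \tilde u_i=\frac{Tu_i}{\sqrt{1+b_i^2}},\qquad \tilde a_i=\frac{a_i}{\sqrt{1+b_i^2}} .
\]
The image under $T$ of the zonotope of these planks is
\[
 Z_g=\sum_i[-z_i,z_i],\qquad z_i=a_i\,\frac{u_i+b_ig}{1+b_i^2},\qquad
 \norm{z_i}\le a_i\frac{1+|b_i|}{1+b_i^2}\le\frac54a_i .
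\]

\begin{claim}[there is little room]\label{clm:little}
For every $g\in K$, we have $Z_g\not\subset(1-3\eps)K$. Consequently,
\begin{equation}\label{eq:half}
 \sum_{i:\,|\ip{u_i}g|<3}a_i>\frac12 .
\end{equation}
\end{claim}

\begin{proof}
The hole $\eps K$ lies in an open plank of half-width $2\eps$. Add this plank, so that all of $K$ is covered. Apply $T^{-1}$, take a Bang point with center $0$, and map it back. We get a point of $Z_g+3\eps K$ outside $K$. This proves the first assertion. If $|b_i|\ge3$ then $\norm{z_i}\le\frac25a_i$. So if \eqref{eq:half} failed, we would have $\sum_i\norm{z_i}\le\frac12\cdot\frac54+\frac12\cdot\frac25<1-3\eps$.
\end{proof}

Orient the normals $u_i$ so that $D=\sum_ia_iu_i$ is as long as possible, and put $v=D/|D|$. For every $\nu\in B$,
\begin{equation}\label{eq:variance}
 \sum_ia_i|\ip{u_i}\nu|\le|D|=1-\frac12\sum_ia_i|u_i-v|^2 .
\end{equation}
From now on, fix $g$ with
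\begin{equation}\label{eq:balance}
 \norm g=\frac15,\qquad \sum_i\frac{a_ib_i}{1+b_i^2}=0 .
\end{equation}
Such a $g$ exists because the sum is a continuous odd function of $g$, and $d\ge2$. Put
\[
 k_i=\frac{b_i^2}{1+b_i^2},\qquad
 \Delta=\sum_ia_i\big(|u_i-v|^2+k_i\big).
\]

\begin{lemma}[angles create room]\label{lem:room}
We have $Z_g\subset(1-\Delta/6)K$. In particular, $\Delta<18\eps$.
\end{lemma}

\begin{proof}
Let $\nu$ lie in the polar body of $K$, so that $|\nu|\le1$ and $|\ip g\nu|\le1/5$. Put $\xi_i=\ip{u_i}\nu$ and $x_i=b_i\ip g\nu$. Since $|\xi_i|\le1$ and $|\xi_i-\ip v\nu|\le|u_i-v|$,
\[
 |\xi_i+x_i|\le\frac{1+(\xi_i+x_i)^2}2
 \le\frac{1+|\xi_i|}2+\ip v\nu x_i+\frac{|u_i-v|^2}{16}+\frac92x_i^2 .
\]
Multiply by $a_i/(1+b_i^2)=a_i(1-k_i)$ and sum. The terms linear in $x_i$ cancel by \eqref{eq:balance}. Using \eqref{eq:variance},
\begin{align*}
 \sum_i|\ip{z_i}\nu|
 &\le\sum_ia_i\Big(\frac{1+|\xi_i|}2-\frac{k_i}2+\frac{|u_i-v|^2}{16}+\frac{9k_i}{50}\Big)\\
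 &\le1-\frac3{16}\sum_ia_i|u_i-v|^2-\frac8{25}\sum_ia_ik_i\le1-\frac\Delta6 .
\end{align*}
This proves the inclusion. The bound on $\Delta$ follows from Claim~\ref{clm:little}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symmetric}}

Put $e=g/|g|$ and $A=\sqrt{1+|g|^2}$, so that $Tx=x+(A-1)\ip xe\,e$. Since $|g|\ge1/5$, we have $A-1\le|g|\le A\le6|g|$. Therefore
\begin{equation}\label{eq:T}
 \norm{Tx}\le\tfrac65|x|,\qquad \norm{Te}\ge\tfrac15,
\end{equation}
and
\[
 |\tilde u_i-u_i|\le\frac{|b_i|}{\sqrt{1+b_i^2}}+1-\frac1{\sqrt{1+b_i^2}}\le2\sqrt{k_i},\qquad
 |\ip{\tilde u_i}e|\le6\sqrt{k_i}.
\]
So the numbers $\alpha_i=|\tilde u_i-v|+|\ip{\tilde u_i}e|$ satisfy
\begin{equation}\label{eq:sigma}
 \sigma:=\sum_i\tilde a_i\alpha_i^2\le\sum_ia_i\alpha_i^2\le65\Delta=O(\eps).
\end{equation}

Fix a $C^2$ function $\varphi_0$ supported in $(-\frac12,\frac12)$, with $\varphi_0(0)>0$ and $|\varphi_0|,|\varphi_0'|,|\varphi_0''|\le1$. Apply Proposition~\ref{prop:bend} to the planks $T^{-1}P_i$, with $t=0$, with $L$ the set of all indices, and with $\varphi=s\varphi_0$. Here $s$ is a small absolute constant, and $\eps$ is chosen after $s$. We get points $q$ and $p$ such that $Tp$ lies in none of the planks $P_i$. Write $y=\ip qv$. By (c) and \eqref{eq:sigma},
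\begin{equation}\label{eq:axis}
 |q|=O(1),\qquad |q-yv|\le\sum_i\tilde a_i\alpha_i+C_0s\sigma=O(\sqrt\eps).
\end{equation}

We first show that $Tp\in K$. If $|y|\ge1/2$, then $p=q$. By (c), Lemma~\ref{lem:room}, \eqref{eq:T} and \eqref{eq:sigma},
\[
 \norm{Tp}\le1-\frac\Delta6+78C_0s\Delta\le1
\]
for small $s$. If $|y|<1/2$, then $\norm{Tp}\le\frac65\big(\frac12+s+O(\sqrt\eps)\big)\le1$.

Since $Tp$ is an uncovered point of $K$, it lies in $\eps K$. Apply \eqref{eq:half} to the vector $Tp/\eps$. Together with \eqref{eq:sigma}, this gives an index $i$ with $|\ip{u_i}{Tp}|<3\eps$ and $\alpha_i=O(\sqrt\eps)$. For this index,
\[
 3\eps>|\ip{u_i}{Tp}|\ge|\ip{\tilde u_i}p|\ge|y|-\alpha_i(|q|+s).
\]
Thus $y=O(\sqrt\eps)$, and $|q|=O(\sqrt\eps)$ by \eqref{eq:axis}. Now \eqref{eq:T} gives
\[
 \norm{Tp}\ge s|\varphi_0(y)|\,\norm{Te}-\norm{Tq}\ge\frac{s\varphi_0(0)}5-O(\sqrt\eps)>\eps
\]
for small $\eps$, a contradiction.
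\qed

\section{Merging pays for the bend in acute bodies}\label{sec:merge}

In this section, we prove the general criterion. Let $K\subset\R^d$ be a convex body with $d\ge2$, $w(K)=2$ and $0\in\operatorname{int}K$. Denote its support function by $h_K$.

\begin{definition}
A \emph{frame} of $K$ is a tuple of vectors $(\nu_0,\dots,\nu_d)$ with
\[
 \sum_k\nu_k=0,\qquad \sum_kh_K(\nu_k)=1 .
\]
We refer to a frame by its seminorm $N(x)=\sum_k|\ip{\nu_k}x|$. A unit vector $u$ is \emph{tight} for $N$ if $N(u)=1$. The body $K$ is \emph{acute} if, for every frame, one vector can be chosen from each pair $\pm u$ of tight vectors so that the chosen vectors have pairwise positive inner products.
\end{definition}

The frames form a compact set, which does not change when $K$ is translated.

\begin{theorem}[acute bodies tolerate holes]\label{thm:acute}
Every interior point of an acute body is negligible.
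\end{theorem}

\subsection{Frames}

Part (a) of the next lemma is the standard test for containment by circumscribed simplices; compare~\cite{lutwak}.

\begin{lemma}[frames measure room]\label{lem:frames}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $\lambda>0$, the zonotope $\sum_i[-z_i,z_i]$ has a translate in $\lambda K$ if and only if $\sum_iN(z_i)\le\lambda$ for every frame $N$.
\item Every frame satisfies $N(x)\le|x|$ for all $x$.
\item Let $u$ be tight for $N$. There is a segment $[z-u,z+u]\subset K$ such that each $\nu_k$ with $\pm\ip{\nu_k}u\ge0$ lies in the normal cone of $K$ at $z\pm u$. Moreover,
\[
 u=2\sum_{k:\,\ip{\nu_k}u>0}\nu_k,
\]
and $u$ is a direction of minimal width. In particular, $N$ has finitely many tight vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
A translation $t$ works in (a) if and only if $\ip\nu t\le\lambda h_K(\nu)-\sum_i|\ip\nu{z_i}|$ for all $\nu$. Finitely many of these inequalities already confine $t$ to a bounded set. By Helly's theorem, the system is solvable if every $d+1$ of its inequalities are. Farkas' lemma now gives (a).

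Since $w(K)=2$, we have $2B\subset K-K$. So for every unit vector $u$, there is a segment $[z-u,z+u]\subset K$. Then
\[
 N(u)=\sum_k\big(\ip{\nu_k}z+|\ip{\nu_k}u|\big)\le\sum_kh_K(\nu_k)=1 .
\]
This proves (b). If $u$ is tight, equality holds term by term, which is the first assertion of (c). Let $\nu$ be the sum of the $\nu_k$ with $\ip{\nu_k}u>0$. Then $\ip\nu u=1/2$, and $2|\ip\nu x|\le N(x)\le|x|$ for all $x$. Hence $\nu=u/2$. By subadditivity, $h_K(\nu)+h_K(-\nu)\le1$, so the width of $K$ in the direction $u$ is $2$.
\end{proof}

\subsection{The limiting cover}

Assume towards a contradiction that $K$ is acute and that $0$ is not negligible. Fix $r,R>0$ with $rB\subset K\subset RB$. There are $\eps_n\to0$ and families $\cP_n$ of open planks that meet $K$, have $\sum_ia_i=1$, and cover $K\setminus\eps_nB$. We often omit the index $n$, and we pass to subsequences freely.

Encode $\cP_n$ by a probability measure $\mu_n$ on pairs $(u,m)$: the plank $P_i$ contributes half of the length measure on $\{u_i\}\times[m_i-a_i,m_i+a_i]$. These measures live on a fixed compact set, so we may assume that $\mu_n\to\mu$ weakly. Then $\sum_ia_iN(u_i)\to\int N(u)\,d\mu$ uniformly over the frames. If $t_n\to t$, the potentials of $\cP_n$ with centers $t_n$ converge locally uniformly to
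\[
 \Phi_t^\mu(q)=\int|\ip uq-m|\,d\mu(u,m)-\tfrac12|q-t|^2 .
\]
The maximizers of all these functions are within distance $1$ of the respective centers. So limit points of maximizers, or of points that maximize up to $o(1)$, maximize $\Phi^\mu_t$. This remains true if we add to $\cP_n$ a plank $P_0$ of half-width $2\eps_n$ that covers $\eps_nB$.

Let $\cN$ be the set of frames with $\int N\,d\mu=1$. It is not empty. Otherwise, by compactness and Lemma~\ref{lem:frames}, the zonotope of $\cP_n\cup\{P_0\}$ would have a translate in $K$ for large $n$, and a Bang point would be an uncovered point of $K$.

For $N\in\cN$, almost every direction under $\mu$ is tight. So $\mu$ is carried by finitely many pairs of directions $\pm u^1,\dots,\pm u^J$, each of positive mass, and all of them are tight for every $N\in\cN$. Since $K$ is acute, we may choose the signs so that $\ip{u^j}{u^l}>0$ for all $j,l$. Let $\cC$ be the convex cone generated by $u^1,\dots,u^J$.

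\begin{lemma}[the maximizers form a chain]\label{lem:chain}
For every $t$, any two maximizers $q,q'$ of $\Phi_t^\mu$ satisfy $q'-q\in\cC\cup(-\cC)$.
\end{lemma}

\begin{proof}
Write $\Phi_t^\mu(x)=\sum_j\Gamma_j(\ip{u^j}x)-\frac12|x-t|^2$ with convex functions $\Gamma_j$. Suppose that each $\Gamma_j$ is replaced by an affine minorant $\Lambda_j$ of slope $X_j$. The resulting function is maximized only at $t+\sum_jX_ju^j$, and its maximum is
\begin{equation}\label{eq:dual}
 \sum_j\Lambda_j(\ip{u^j}t)+\frac12\Big|\sum_jX_ju^j\Big|^2\le\max\Phi_t^\mu .
\end{equation}
Choose $\Lambda_j$ to touch $\Gamma_j$ at $\ip{u^j}q$. Then equality holds in \eqref{eq:dual}, and $q=t+\sum_jX_ju^j$. Choose $\Lambda'_j$ and $X_j'$ for $q'$ in the same way. We get $q'-q=z_+-z_-$, where
\[
 z_+=\sum_j(X_j'-X_j)_+\,u^j,\qquad z_-=\sum_j(X_j-X_j')_+\,u^j .
\]
Now exchange $\Lambda_j$ and $\Lambda_j'$ for those $j$ with $X_j'>X_j$. The sum of the two left-hand sides of \eqref{eq:dual} increases by $\ip{z_+}{z_-}$. Hence $\ip{z_+}{z_-}\le0$. Since all $\ip{u^j}{u^l}$ are positive, $z_+=0$ or $z_-=0$.
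\end{proof}

By Lemma~\ref{lem:frames}, there are $t_n^0\in K$ with $t_n^0+Z\subset K$, and we may assume that $t_n^0\to t^0$. The corresponding Bang points lie in $\eps_nB$, so $0$ maximizes $\Phi^\mu_{t^0}$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:cone}
 \text{every maximizer of $\Phi_{t^0}^\mu$ lies in $\cC\cup(-\cC)$.}
\end{equation}

\subsection{Merging}

Planks whose total width tends to zero are invisible in $\mu$, but we must still account for them. Let $U$ be the compact set of unit vectors $u$ that are tight for some frame in $\cN$ and have $\ip u{u^1}\ge0$. For such a frame, the acute choice of signs that contains $u^1$ must also contain $u$ and all the $u^j$. Hence $\ip u{u^j}>0$ for all $j$. By compactness, there is $c>0$ such that
\[
 \ip uz\ge2c|z|\qquad(u\in U,\ z\in\cC).
\]

\begin{definition}
Orient all normals so that $\ip{u_i}{u^1}\ge0$. A plank is \emph{aligned} if $\dist(u_i,U)<c$, and \emph{stray} otherwise.
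\end{definition}

The possible normals of stray planks form a compact set, and none of them is tight for a frame in $\cN$. So there is $c'\in(0,1)$ such that, for large $n$, every frame $N$ satisfies
\begin{equation}\label{eq:stray}
 \sum_ia_iN(u_i)\le1-c'\qquad\text{or}\qquad N(u_i)\le1-c'\ \text{ for every stray plank $P_i$.}
\end{equation}

Put $\rho=cr/2$. Let $L$ index the planks of $\cP_n$ that meet $\rho B$, and let $M\subset L$ index the aligned ones. We merge the planks of $M$ by setting
\[
 D=\sum_{i\in M}a_iu_i,\qquad Z^*=[-D,D]+\sum_{i\notin M}[-a_iu_i,a_iu_i]\subset Z .
\]
Let $v=D/|D|$, or $v=u^1$ if $M$ is empty, and let $e$ be a unit vector orthogonal to $v$. Writing $a(S)=\sum_{i\in S}a_i$, we have
\begin{equation}\label{eq:aligned}
 |D|\ge c\,a(M),\qquad \ip{u_i}z\ge c|z|,\qquad \ip vz\ge c|z|\qquad(i\in M,\ z\in\cC).
\end{equation}
Put $\alpha_i=|u_i-v|+|\ip{u_i}e|$ for $i\in M$, $\alpha_i=3$ for $i\in L\setminus M$, and $\alpha_i=0$ for $i\notin L$. Let $\sigma_n=\sum_ia_i\alpha_i^2$.

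\begin{lemma}[merging creates room]\label{lem:merge}
For large $n$, there is $t_n^1$ with $t_n^1+Z^*\subset(1-c'\sigma_n/9)K$.
\end{lemma}

\begin{proof}
For $i\in M$ we have $\alpha_i^2\le4|u_i-v|^2=8(1-\ip{u_i}v)$. Hence
\[
 \sigma_n\le8\big(a(M)-|D|\big)+9a(L\setminus M)\le9 .
\]
By Lemma~\ref{lem:frames}(a), we need to bound $N(D)+\sum_{i\notin M}a_iN(u_i)$ for every frame $N$. In the first case of \eqref{eq:stray}, it is at most $1-c'$. In the second case, it is at most $1-(a(M)-|D|)-c'a(L\setminus M)$. Both bounds are at most $1-c'\sigma_n/9$.
\end{proof}

The center $t_n^1$ provides room, and the center $t_n^0$ controls the location of the maximizers. We use a combination of the two. The set of maximizers of $\Phi_t^\mu$ is upper semicontinuous in $t$. By \eqref{eq:cone}, we can fix $\delta\in(0,1)$ such that this set is within distance $c\rho/16$ of $\cC\cup(-\cC)$ whenever $|t-t^0|\le2R\delta$. Put
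\[
 t_n=(1-\delta)t_n^0+\delta t_n^1,\qquad c''=\delta c'r/9 .
\]
We may assume that $t_n\to t$, and then $|t-t^0|\le2R\delta$. Since $t_n+Z^*\subset(1-\delta c'\sigma_n/9)K$,
\begin{equation}\label{eq:room}
 t_n+Z^*+c''\sigma_nB\subset K .
\end{equation}

\begin{claim}[far points see a single plank]\label{clm:sides}
Let $(q_n)$ be a bounded sequence whose limit points maximize $\Phi_t^\mu$. For large $n$:
\begin{enumerate}[label=(\roman*)]
\item If $|q_n|\ge\rho/2$, then $|\ip{q_n}v|\ge c\rho/4$.
\item If $|q_n|\ge r$ and $q_n$ is uncovered, then the numbers $\ell_i(q_n)$, $i\in M$, all have the same sign.
\end{enumerate}
\end{claim}

\begin{proof}
For large $n$, there is a sign $\omega$ such that $\dist(\omega q_n,\cC)\le c\rho/8$. By \eqref{eq:aligned},
\[
 \omega\ip u{q_n}\ge c\big(|q_n|-\rho/4\big)\qquad\text{for $u=v$ and for $u=u_i$, $i\in M$.}
\]
This gives (i). In (ii), it gives $\omega\ip{u_i}{q_n}>\rho$. Since $P_i$ meets $\rho B$, we get $\omega\ell_i(q_n)>-a_i$. Since $q_n\notin P_i$, it follows that $\omega\ell_i(q_n)\ge a_i$.
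\end{proof}

\subsection{Proof of Theorem~\ref{thm:acute}}

We may assume that $\sigma_n$ converges. There are two cases.

Suppose first that the limit is positive. Let $q_n$ be a Bang point of $\cP_n\cup\{P_0\}$ with center $t_n$. This family covers $K$, so $q_n\notin K$ and $|q_n|\ge r$. By Claim~\ref{clm:sides}(ii), $q_n\in t_n+Z^*+2\eps_nB$ for large $n$. This contradicts \eqref{eq:room}.

Now suppose that $\sigma_n\to0$. Fix a $C^2$ function $\varphi_0$ supported in $(-c\rho/4,c\rho/4)$, with $\varphi_0(0)>0$ and $|\varphi_0|,|\varphi_0'|,|\varphi_0''|\le1$. Let
\[
 0<s\le\min\{s_0,\ c,\ \rho/2,\ c''/(C_0+2)\},
\]
where $s_0,C_0$ come from Proposition~\ref{prop:bend}. Apply the proposition to $\cP_n$, with $t_n,v,e,L,\alpha_i$ as above and $\varphi=s\varphi_0$. It gives points $q_n$ and $p_n$. By (c) and (d), Claim~\ref{clm:sides} applies to $(q_n)$. We show that $p_n$ is an uncovered point of $K$ for large $n$.

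If $|q_n|<\rho/2$, then $p_n\in\rho B\subset K$. The point $p_n$ avoids the planks of $L$ by (a), and it avoids the others because they miss $\rho B$.

If $|q_n|\ge\rho/2$, then $p_n=q_n$ by Claim~\ref{clm:sides}(i), and this point is uncovered by (a). It lies in $K$ if $|q_n|<r$. Otherwise, the signs $\omega_i$ with $i\in M$ are all equal by Claim~\ref{clm:sides}(ii). The numbers $\gamma_i$ in (b) vanish outside $M$ and satisfy $|\gamma_i|\le s$. So $G=\sum_ia_i\gamma_i$ satisfies $0\le G\le s\,a(M)\le|D|$, and $D-Gv\in[-D,D]$. In addition,
\[
 \Big|\sum_{i\in M}(1-\gamma_i)a_iu_i-(D-Gv)\Big|\le\sum_{i\in M}a_i|\gamma_i|\,|u_i-v|\le2s\sigma_n .
\]
By (b) and \eqref{eq:room},
\[
 p_n=q_n\in t_n+Z^*+(C_0+2)s\sigma_nB\subset K .
\]

It follows that $p_n\in\eps_nB$. Pass to a subsequence on which $v$ and $e$ converge, to $v_\infty$ and $e_\infty$. Since $e\perp v$, we have $\ip{q_n}v=\ip{p_n}v\to0$. So one of the two points $\pm s\varphi_0(0)e_\infty$ is a limit point of $(q_n)$, and it maximizes $\Phi_t^\mu$.

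The centers $t_n$ do not depend on $s$. Repeating the argument with $s/2$, we find two maximizers of $\Phi_t^\mu$ whose difference is a nonzero multiple of $e_\infty$. By Lemma~\ref{lem:chain} and \eqref{eq:aligned}, this difference is not orthogonal to $v_\infty$, a contradiction.
\qed

\section{The bodies and the exceptions}

\subsection{Acute bodies}

It remains to check the hypothesis of Theorem~\ref{thm:acute}. As before, $w(K)=2$.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
We show that each frame has at most one pair of tight vectors. Let $u$ be tight, and let $z$ be as in Lemma~\ref{lem:frames}(c). If $K$ has only one direction of minimal width, we are done by that lemma.

If $K$ is strictly convex, each nonzero $\nu_k$ exposes a single point of $K$. These points are exactly $z+u$ and $z-u$, so the frame determines $\pm u$.

If $K$ has a $C^1$ boundary, the normal cones at $z+u$ and $z-u$ are rays. By the formula for $u$, they contain $u$ and $-u$, respectively. If $K$ is centrally symmetric, it contains a ball of radius $1$, so $\sum_k|\nu_k|\le\sum_kh_K(\nu_k)=N(u)$. In both cases every $\nu_k$ is parallel to $u$, and again the frame determines $\pm u$.
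\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
In the plane, a frame has three vectors with sum zero, so
\[
 N(x)=2\max_k|\ip{\nu_k}x| .
\]
By Lemma~\ref{lem:frames}(b), $|\nu_k|\le1/2$ for all $k$, and the tight vectors are the $\pm2\nu_k$ with $|\nu_k|=1/2$. If at most one $\nu_k$ has length $1/2$, the acuteness condition holds trivially. If exactly two do, say $\nu_0$ and $\nu_1$, then $|\nu_0+\nu_1|\le1/2$ gives $\ip{\nu_0}{\nu_1}<0$, and we choose $2\nu_0$ and $-2\nu_1$.

Suppose that all three have length $1/2$. Then the supporting lines of $K$ with outer normals $\nu_0,\nu_1,\nu_2$ bound an equilateral triangle containing $K$. Apply Lemma~\ref{lem:frames}(c) to $u=2\nu_0$. The point $z-u\in K$ lies on the supporting lines with normals $\nu_1$ and $\nu_2$, so it is a vertex of the triangle. In the same way $K$ contains the other two vertices, and so $K$ is the triangle.

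Thus every planar body other than an equilateral triangle is acute, and Theorem~\ref{thm:acute} applies. The triangle is treated next.
\end{proof}

\subsection{Two examples}\label{sec:examples}

The first example is the known one. Let $x$ be an interior point of an equilateral triangle $K$. Its distances $d_1,d_2,d_3$ to the sides sum to $w(K)$. For small $\delta>0$, closed planks of widths $d_i-\delta$ along the three sides cover $K$ except for a triangle of inradius $\delta$ centered at $x$. Their total width is $w(K)-3\delta$. So $x$ is not negligible.

The second example adapts the construction of White and Wisewell~\cite{white}. It shows that the hole in Theorem~\ref{thm:symmetric} cannot be placed arbitrarily. Fix $0<\eps<1$, take a large $A$, and let $K=\conv(B\cup\{(\pm A,0)\})\subset\R^2$. Put $k=(A^2-1)^{-1/2}$ and $\eta=Ak-1$. Then $w(K)=2$ and
\[
 \{|y|+k|x|\le1\}\subset K\subset\{|y|+k|x|\le1+\eta\}.
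\]
The hole $(0,1-\eps-\eta)+\eps K$ lies in the interior of $K$. The rest of $K$ is covered by the three closed planks
\[
 \{-1\le y\le1-\eps-\eta\},\qquad \{|y+kx-1|\le\eta\},\qquad \{|y-kx-1|\le\eta\}.
\]
Their total width is at most $2-\eps+3\eta$, which is less than $2$ for large $A$.

\end{document}
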